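# The speed of semialgebraic graph and hypergraph classes up to an exponential factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauermann proved that a class of graphs defined by polynomial sign conditions on points of $\mathbb R^d$ has $n^{(d+o(1))n}$ members on $n$ labelled vertices, provided that distinct points can be told apart. We show that it has at least $\big(n/(e^2d(2+\log d))\big)^{dn}$ members for every $n$. This matches Warren's upper bound up to a factor $e^{O(n)}$, and the dependence on $d$ has the optimal order. We then remove the hypothesis and allow relations of any arity. The number of structures realized by points in general position is always
$$\left(\frac{n^D}{(\log n)^{\alpha_1}(\log\log n)^{\alpha_2}\cdots}\right)^ne^{O(n)}$$
for nonnegative integers $D,\alpha_1,\alpha_2,\dots$ with $\sum_j\alpha_j\le D$. For graphs we determine exactly which exponents occur.

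## 1. Introduction

Logarithms are natural, and $\log_j$ is the $j$-fold iterated logarithm. We write $e^{O(n)}$ for a factor between $e^{-Cn}$ and $e^{Cn}$, and $\mathbf e_i$ for standard basis vectors.

### Setting

A *system* consists of:

- integers $d\ge1$ and $r\ge2$, and a nonempty open semialgebraic set $U\subseteq\mathbb R^d$;
- finitely many nonzero polynomials $P_s$ on $(\mathbb R^d)^r$;
- a map $\Phi$ from $U^r$ to a finite set of labels, such that $\Phi(z)$ depends only on the signs of the numbers $P_s(z)$.

Let $Z$ be the set where some $P_s$ vanishes. A configuration $(a_1,\dots,a_n)\in U^n$ labels each $r$-set $\{u_1<\dots<u_r\}\subseteq[n]$ by $\Phi(a_{u_1},\dots,a_{u_r})$. The configuration is *generic* if none of these tuples lies in $Z$.

Let $f(n)$ be the number of labelings given by generic configurations, and $f^*(n)$ the number given by all configurations. For $r=2$ these count the strongly representable and the representable edge-labelings of Sauermann [S].

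Write $(a,y)_p$ for the tuple obtained by inserting the point $a$ into the $(r-1)$-tuple $y$ at position $p$. We consider the following hypothesis.

> **(Sep)** For any distinct $a,a'\in U$ there are $p\in[r]$ and $y\in U^{r-1}$ such that $(a,y)_p$ and $(a',y)_p$ lie outside $Z$ and have different labels.

Sauermann's hypothesis is (Sep) for $r=2$ with the additional requirement $p=1$.

### Previous results

Warren's theorem [W], applied as by Alon and Scheinerman [AS], gives
$$f(n)\le f^*(n)\le n^{(r-1)dn}e^{O(n)}.\tag{1}$$

Sauermann [S, Theorem 1.5] proved $f(n)\ge n^{(1-o(1))dn}$ under her hypothesis. Her proof gives $f(n)\ge m^{d(n-dm)}$ for $m<n/d$, which for the best $m$ is
$$(n/\log n)^{dn}e^{O(n)}.$$
To my knowledge this is the best general lower bound so far.

The remaining gap of $(\log n)^{dn}$ has been closed for particular classes. McDiarmid and Müller [MM] showed that there are $n^{2n}e^{O(n)}$ unit disk graphs and $n^{3n}e^{O(n)}$ disk graphs. Bukh and Jeffs [BJ] counted interval graphs up to a polynomial factor. In higher arity, the classical example is the enumeration of order types by Goodman and Pollack [GP] and Alon [A].

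### New results

The first theorem closes the gap for every class covered by [S]. Its lower bound does not depend on the polynomials.

**Theorem A.**

1. *If $r=2$ and (Sep) holds, then for every $n\ge1$,*
$$f(n)\ge\left(\frac{n}{e^2\,d\,(2+\log d)}\right)^{dn}.$$
*Consequently both $f(n)$ and $f^*(n)$ equal $n^{dn}e^{O(n)}$.*
2. *There is an absolute constant $C$ such that, for every large $d$, some system satisfying Sauermann's hypothesis has $f(n)\le(Cn/(d\log d))^{dn}$ for all large $n$.*

With the encodings in [S, Section 2], this gives the following counts, each up to a factor $e^{O(n)}$.

| Class | Number on $[n]$ |
|---|---|
| intersection graphs of segments in the plane | $n^{4n}$ |
| intersection graphs of open balls in $\mathbb R^m$ | $n^{(m+1)n}$ |
| intersection graphs of open unit balls in $\mathbb R^m$ | $n^{mn}$ |
| intersection graphs of axis-parallel boxes in $\mathbb R^m$ | $n^{2mn}$ |
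| linking graphs of circles in $\mathbb R^3$ | $n^{6n}$ |
| circle orders | $n^{3n}$ |

The second theorem reaches the same precision with no separation hypothesis and in every arity.

**Theorem B.** *For every system there are nonnegative integers $D,\alpha_1,\alpha_2,\dots$ with $\sum_j\alpha_j\le D\le(r-1)d$ such that*
$$f(n)=\left(\frac{n^D}{\prod_{j\ge1}(\log_jn)^{\alpha_j}}\right)^ne^{O(n)}.$$
*If (Sep) holds, and every irreducible factor of every $P_s$ involves either one or all $r$ of the points, then $D=(r-1)d$ and all $\alpha_j$ vanish.*

The exponents are defined geometrically in Section 2. The iterated logarithms do occur.

**Theorem C.** *Let $D,\alpha_1,\alpha_2,\dots$ be nonnegative integers with $\sum_j\alpha_j\le D$. If $\sum_j\alpha_j=D>0$ and the last nonzero $\alpha_j$ equals $1$, then no system with $r=2$ has these exponents. In every other case they are the exponents of a class of graphs defined by linear polynomials.*

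For example, there is a class with $f(n)=(n/\log\log\log n)^{2n}e^{O(n)}$. Theorems B and C together list all possible growth rates of $f$ for $r=2$, up to $e^{O(n)}$. Section 7 shows that Theorem B fails for $f^*$, so the restriction to generic configurations is necessary.

### Method and credit

Wall points, their normals, and grids of nearly parallel walls come from [S]. Lemma 4 and Proposition 5 rework the idea, from the proof of [S, Lemma 4.9], of following the irreducible factors of $P_s(a,\cdot)$ as $a$ moves. Inserting points one at a time is the classical lower bound argument for order types. Lemma 6 is Warren's argument with extra bookkeeping.

The construction in [S] uses about $n/\log n$ vertices as a fixed grid, and these vertices contribute nothing to the count. We let the grid vertices vary in grids of their own, and continue along a tree whose depth grows with $n$. The other new ingredients are a filtration of $U$ that determines the exponents, and coordinates adapted to it, which give the matching upper bound.

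## 2. Walls, frames and the exponents

We use the following standard facts; see [BCR], and [S, Facts 3.3 and 3.5] for (F2) and (F3).

- **(F1)** Sets and maps defined by first-order formulas over $\mathbb R$ are semialgebraic. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial. A semialgebraic map on an open set is $C^\infty$ on a dense open semialgebraic subset. The discrete fibres of a semialgebraic map have bounded finite size.
- **(F2)** The common real zeros of two coprime polynomials in $m$ variables form a set of dimension at most $m-2$.
- **(F3)** Removing an algebraic set of dimension at most $m-2$ from a connected open subset of $\mathbb R^m$ leaves it connected.
- **(F4)** An algebraic subset of $\mathbb R^N$ defined by polynomials of degree at most $\Delta$ has at most $\Delta(2\Delta-1)^{N-1}$ connected components (Milnor [M]).

### Normalization

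Generic configurations form a dense open subset of $U^n$, on which the labeling is locally constant. Hence $f$ is nondecreasing, and $f(n)$ does not change if we count only the generic configurations in some dense subset of $U^n$.

Replace the $P_s$ by their irreducible factors, taken pairwise non-proportional. Let $I_s\subseteq[r]$ be the set of positions on which $P_s$ depends. If $|I_s|=1$, regard $P_s$ as a polynomial on $\mathbb R^d$ and delete its zeros from $U$. These changes preserve $f$. They also preserve (Sep), because the witnesses $y$ form an open set. From now on, only polynomials with $|I_s|\ge2$ can vanish on $U^r$.

### Walls

Write $\nabla_p$ for the gradient with respect to the point in position $p$. A point $z\in Z\cap U^r$ is *regular* if exactly one $P_s$ vanishes at $z$, and $\nabla_pP_s(z)\ne0$ for all $p\in I_s$. An irreducible polynomial is coprime to each of its nonzero partial derivatives. So by (F2) the nonregular points lie in an algebraic set $\Sigma\subseteq Z$ of dimension at most $rd-2$.

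Near a regular point with $P_s(z)=0$, the label depends only on the sign of $P_s$. Call $z$ a *wall point* if the signs $+$ and $-$ give different labels there. Let $W_s$ be the set of wall points at which $P_s$ vanishes.

The set $W_s$ is semialgebraic and relatively open in $\{P_s=0\}$, and it is a smooth hypersurface. For $p\in I_s$, the projection $\pi_p:W_s\to U$, $z\mapsto z_p$, is a submersion, since $\nabla_qP_s\neq0$ for some $q\ne p$. In particular $\pi_p$ is open and has a local section through every point.

**Lemma 1.** *If a connected open set $O\subseteq U^r$ contains no wall point, then $\Phi$ is constant on $O\setminus Z$.*

*Proof.* The restriction of $\Phi$ to $O\setminus Z$ extends to a locally constant function on $O\setminus\Sigma$. This set is connected by (F3). ∎

A *contact* at $a\in U$ is a pair $c=(z,p)$ with $z\in W_s$, $p\in I_s$ and $z_p=a$. Its *normal* is $\nu(c)=\nabla_pP_s(z)$. Its *partners* are the points $z_q$ for $q\in I_s\setminus\{p\}$.

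A *frame* at $a$ is a possibly empty set of contacts at $a$ with linearly independent normals. Its partners are those of its contacts, always counted with multiplicity. A frame has at most $(r-1)d$ partners.

Local sections show that frames *persist*: given a frame at $a$, every point close to $a$ has a frame whose partners are close to the given ones.

### The exponents

Order $\mathbb Z^{j+1}$ lexicographically, with coordinates indexed by $0,\dots,j$. We define sets $U=U_0\supseteq U_1\supseteq\cdots$ recursively. Given $U_0,\dots,U_j$, define the *weight* of $b\in U$ by
$$w_j(b)=\begin{cases}\mathbf e_0-\mathbf e_i&\text{if }b\in U_{i-1}\setminus U_i,\ 1\le i\le j,\\ \mathbf e_0&\text{if }b\in U_j.\end{cases}$$
The weight of a contact or frame is the sum of the weights of its partners. Let $\rho_j(a)$ be the largest weight of a frame at $a$. The function $\rho_j$ takes finitely many values. Let $U_{j+1}$ be the set where it attains its maximum over $U$.

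**Lemma 2.** *The sets $U_j$ are nonempty, open, semialgebraic and nested. There are nonnegative integers $D,\alpha_1,\alpha_2,\dots$ with $\sum_i\alpha_i\le D\le(r-1)d$ such that $\max\rho_j=(D,-\alpha_1,\dots,-\alpha_j)$ for all $j$.*

*Proof.* We use induction on $j$. The set $U_{j+1}$ is nonempty, and it is semialgebraic by (F1).

Since $U_0,\dots,U_j$ are open and
$$\mathbf e_0-\mathbf e_1<\dots<\mathbf e_0-\mathbf e_j<\mathbf e_0,$$
a small perturbation of $b$ cannot decrease $w_j(b)$. By persistence, a small perturbation of $a$ cannot decrease $\rho_j(a)$. So $U_{j+1}$ is open.

For $j\ge1$, deleting the last coordinate is weakly order-preserving and sends $w_j$ to $w_{j-1}$. It therefore sends $\rho_j(a)$ to $\rho_{j-1}(a)$, and $\max\rho_j$ to $\max\rho_{j-1}$. This gives $U_{j+1}\subseteq U_j$ and the form of the maxima. The inequalities hold because $D$ counts the partners of a frame and the $\alpha_i$ count disjoint groups of them. ∎

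Unwinding the definition gives the following property for $j\ge1$.

> **(∗)** Every point of $U_j$ has a frame with $D$ partners. For $1\le i<j$, exactly $\alpha_i$ of them lie in $U_{i-1}\setminus U_i$. The others lie in $U_{j-1}$.

Put
$$H=D\log n-\sum_{i\ge1}\alpha_i\log_{i+1}n.$$
The formula in Theorem B says that $\log f(n)=nH+O(n)$.

## 3. The lower bound

A *frame tree* is a finite rooted tree $T$ in which each node $v$ carries a point $a_v\in U$ and a frame $F_v$ at $a_v$. The children of $v$ correspond bijectively to the partners of $F_v$ and carry those points. Thus leaves have empty frames. Different nodes may carry the same point.

**Lemma 3.** *Let $T$ be a frame tree, and let $n_v\ge0$ be integers with $\sum_vn_v+(r-2)|T|\le n$. For $c\in F_v$, let $N_{v,c}$ be the product of the $n_{v'}$ over the children $v'$ corresponding to the partners of $c$. Then*
$$f(n)\ge\prod_{v\in T}\ \prod_{c\in F_v}(1+N_{v,c})^{n_v}.$$

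*Proof.* **Assigning vertices to nodes.** Consider a node $v$ and a contact $c=(z,p)\in F_v$, with $z\in W_s$. For each position $q\notin I_s$, give $v$ an auxiliary child $v'$ with $a_{v'}=z_q$, an empty frame, and $n_{v'}=1$. There are at most $|T|$ pairs $(v,c)$, so at most $(r-2)|T|$ nodes are added.

Each pair $(v,c)$ now determines a tuple of distinct nodes $(v_1,\dots,v_r)$ with $v_p=v$ and $a_{v_q}=z_q$ for all $q$. Order the nodes linearly so that all these tuples are increasing. This can be done from the root downwards: when a tuple is treated, only its node $v$ has already been placed.

Let $n'\le n$ be the sum of all $n_v$. Split $[n']$ into consecutive blocks $B_v$ of sizes $n_v$, in the chosen order.

**Linearizing.** For $x=(x_u)\in(\mathbb R^d)^{n'}$ and small $\varepsilon>0$, place each vertex $u\in B_v$ at $a_v+\varepsilon x_u$. Take $(v,c)$ as above and $(u_1,\dots,u_r)\in B_{v_1}\times\dots\times B_{v_r}$. The value of $P_s$ on these vertices is
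$$\varepsilon\sum_{q\in I_s}\nabla_qP_s(z)\cdot x_{u_q}+O(\varepsilon^2).$$
Let $\mathcal A$ be the family of all linear forms in $x$ arising in this way.

Suppose no form in $\mathcal A$ vanishes at $x$. Since $z$ is a wall point, for small $\varepsilon$ the label of $\{u_1,\dots,u_r\}$ reveals the sign of the corresponding form. All these tuples of points lie outside $Z$, so a further small perturbation makes the configuration generic without changing their labels. Hence $f(n)$, which is at least $f(n')$, is at least the number of zero-free sign vectors of $\mathcal A$.

**Counting sign vectors.** Choose the vectors $x_u$ one at a time, treating the blocks of children before the block of their parent. Attach the form above to the vertex $u_p\in B_v$, which is the last of its vertices to be treated.

Let $u\in B_v$, and fix a realizable zero-free sign vector of the forms attached to earlier vertices. For each $c=(z,p)\in F_v$, the forms attached to $u$ are $\nu(c)\cdot x_u$ plus one of the $N_{v,c}$ offsets
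$$\sum_{q\in I_s\setminus\{p\}}\nabla_qP_s(z)\cdot x_{u_q}.$$
The gradients here are nonzero, so these offsets are distinct linear functions of the earlier vectors. The realizations of the fixed sign vector form an open set. We may therefore choose one in which, for each $c$, the offsets take distinct values.

The normals $\nu(c)$, $c\in F_v$, are independent, so the numbers $\nu(c)\cdot x_u$ can be prescribed freely. The sign vector thus has at least $\prod_{c\in F_v}(1+N_{v,c})$ realizable extensions. Multiplying over all $u$ proves the lemma. ∎

### Proof that $\log f(n)\ge nH-O(n)$

We may assume that $D\ge1$ and that $n$ is large. Put $\lambda_0=n$ and $\lambda_{j+1}=\max(1,\log\lambda_j)$. Then $H=D\log n-\sum_i\alpha_i\log\lambda_i$. Let $K$ be least with $\lambda_{K+1}=1$.

We build a frame tree in which each node $v$ has an *index* $j(v)$ with $a_v\in U_{j(v)}$. The root has index $K$ and carries any point of $U_K$. Nodes of index $0$ are leaves. A node of index $j\ge1$ receives a frame as in (∗). Its children in $U_{i-1}\setminus U_i$, for $i<j$, get index $i-1$. Its other children get index $j-1$.

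The tree has depth at most $K$, with at most $D^h$ nodes at depth $h$. Since $K=o(\log_3n)$, we have $|T|\le(K+1)D^K\le\log n$.

Let $h(v)$ be the depth of $v$, and put $\theta=1/(4D)$. For $v$ other than the root, set
$$n_v=\left\lceil n\theta^{h(v)}/\lambda_{j(v)+1}\right\rceil.$$
These numbers sum to at most $n/3+|T|$. Choose the size of the root so that $\sum_vn_v=n-(r-2)|T|$. Since $\lambda_{K+1}=1$, every node, including the root, satisfies
$$n_v\le n\theta^{h(v)}/\lambda_{j(v)+1}+1.\tag{2}$$

For a node $v$ of depth $h$ and index $j\ge1$,
$$\begin{aligned}\sum_{c\in F_v}\log(1+N_{v,c})&\ge D\log(n\theta^{h+1})-\sum_{i<j}\alpha_i\log\lambda_i-D\log\lambda_j\\&\ge H-C(h+1)\lambda_{j+1},\end{aligned}$$
where $C=D+D\log(4D)$. The final bound also holds for $j=0$, because $H\le D\lambda_1$. Lemma 3 and (2) now give
$$\log f(n)\ge H\sum_vn_v-Cn\sum_{h\ge0}(h+1)4^{-h}-C|T|(K+1)\log n=nH-O(n).\qquad∎$$

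## 4. Normals are spanned by gradients

The next lemma is used both for Theorem A and for the upper bound in Theorem B.

Fix $s$ with $|I_s|\ge2$ and a position $p\in I_s$. Abbreviate $P_s((a,y)_p)$ to $P(a,y)$. Let $M$ be a relatively open semialgebraic subset of $W_s$, and put $M_a=\{y:(a,y)_p\in M\}$.

**Lemma 4.** *There is a semialgebraic map $a\mapsto Q_a$ from $U$ to the nonzero polynomials in $y$ of degree at most $\deg P$, such that $Q_a$ vanishes on $M_a$. On a dense open semialgebraic subset of $U$ this map is smooth, and the gradients at $a$ of the coefficients of $Q_a$ span the same space as the normals $\{\nabla_aP(a,y):y\in M_a\}$.*

*Proof.* Fix a monomial order. Let $Q_a$ be the product of the distinct monic irreducible factors of $P(a,\cdot)$ that vanish somewhere on $M_a$. If $M_a$ is empty, let $Q_a=1$. Write $P(a,\cdot)=Q_aR_a$.

Let $y\in M_a$. Since $\nabla_yP(a,y)\ne0$, exactly one irreducible factor $g$ of $P(a,\cdot)$ vanishes at $y$, and it has multiplicity one. In particular $R_a(y)\ne0$. Near $y$, the set $M_a$ coincides with $\{g=0\}$ and is a smooth hypersurface. By (F2), $g$ divides every polynomial that vanishes on $M_a$. Consequently,
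$$\text{a polynomial vanishes on }M_a\text{ if and only if it is divisible by }Q_a.\tag{3}$$

So $Q_a$ is the unique monic polynomial of least degree vanishing on $M_a$. By (F1), both $Q_a$ and $R_a$ are semialgebraic in $a$. On a dense open semialgebraic set they are smooth and the leading monomial of $Q_a$ is locally constant.

Take $a$ in this set, and let $\partial_\xi$ denote differentiation with respect to $a$ in a direction $\xi\in\mathbb R^d$. For $y\in M_a$,
$$\xi\cdot\nabla_aP(a,y)=R_a(y)\,(\partial_\xi Q_a)(y).$$
By (3), $\xi$ is orthogonal to all the normals if and only if $Q_a$ divides $\partial_\xi Q_a$. Every monomial of $\partial_\xi Q_a$ is smaller than the leading monomial of $Q_a$. So this happens if and only if $\partial_\xi Q_a=0$. The two spaces therefore have the same orthogonal complement. ∎

**Proposition 5.** *Suppose that (Sep) holds and that every $I_s$ has size $1$ or $r$. Then $D=(r-1)d$ and all $\alpha_j$ vanish.*

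*Proof.* **Step 1: the points having a frame of $d$ contacts are dense.** Suppose instead that the normals fail to span $\mathbb R^d$ throughout some nonempty open set. Apply Lemma 4 with $M=W_s$, for all $s$ with $|I_s|=r$ and all $p$, to obtain polynomials $Q_a^{s,p}$. Let $G(a)$ be the list of all their coefficients.

On a smaller open set, $G$ is smooth and has constant rank. By Lemma 4 this rank is less than $d$. By the rank theorem, $G$ is constant along a compact arc $\gamma$ in that open set with distinct endpoints $a,a'$.

Take $p$ and $y$ from (Sep) for $a,a'$. After perturbing $y$, we may assume that $Q_a^{s,p}(y)\ne0$ for all $s$ under consideration. The function $(b,y')_p\mapsto Q_b^{s,p}(y')$ vanishes on $W_s$. It is continuous and nonzero near the arc $\{(b,y)_p:b\in\gamma\}$. So some connected open neighbourhood of this arc contains no wall point. By Lemma 1, the tuples $(a,y)_p$ and $(a',y)_p$ have the same label, a contradiction.

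Each contact has $r-1$ partners. Thus $D=(r-1)d$, and $U_1$ is dense.

**Step 2: if $j\ge1$ and $U_j$ is dense, then $\alpha_j=0$ and $U_{j+1}$ is dense.** Let $a\in U_1$, with a frame $(z^t,p_t)_{t\le d}$, where $z^t\in W_{s_t}$. Choose open neighbourhoods $M_t$ of $z^t$ in $W_{s_t}$ so small that the normals remain independent for every choice of one point from each $M_t$.

Let $M_t'\subseteq M_t$ consist of the points all of whose entries lie in $U_j$. The projections are continuous and open, so $M_t'$ is open and dense in $M_t$. Hence $\pi_{p_t}(M_t')$ is open and dense in the neighbourhood $\pi_{p_t}(M_t)$ of $a$.

These $d$ sets have common points arbitrarily close to $a$. Each common point has a frame of $w_j$-weight $D\mathbf e_0$. Therefore $\alpha_j=0$, and all these points lie in $U_{j+1}$. Since $U_1$ is dense, so is $U_{j+1}$. ∎

This proves the last sentence of Theorem B.

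### Proof of Theorem A(1)

For $r=2$ the condition on the $I_s$ is automatic. By Proposition 5 and (∗), every point of $U_j$ has a frame with $d$ partners, all in $U_{j-1}$. Starting from a point of $U_K$, we obtain a frame tree that is a complete $d$-ary tree of any prescribed depth $K$.

Put $\eta=2+\log d$ and $\theta=1/(d\eta)$, and choose $K$ with $n\theta^K<1$. Give each node of depth $h\ge1$ the size $n_v=\lfloor n\theta^h\rfloor$. These sizes sum to at most $n\sum_{h\ge1}\eta^{-h}\le n$. Give the remaining vertices to the root.

The leaves have size $0$, and $1+\lfloor n\theta^{h+1}\rfloor\ge n\theta^{h+1}$. So Lemma 3 gives
$$\log f(n)\ge d\sum_vn_v\log\big(n\theta^{h(v)+1}\big)\ge dn\log(n\theta)-dn\log(1/\theta)\sum_{h\ge1}h\eta^{-h}.$$
The last sum equals $\eta/(\eta-1)^2$. Also $\log(1/\theta)=\eta-2+\log\eta\le\frac32\eta-2$, and
$$2(\eta-1)^2-\eta\left(\tfrac32\eta-2\right)=\tfrac12(\eta-2)^2\ge0.$$
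Hence $\log f(n)\ge dn(\log(n\theta)-2)$, which is the claimed bound. The matching upper bound is (1). ∎

## 5. The upper bound in Theorem B

We need a form of Warren's bound that records how often each variable occurs.

**Lemma 6.** *Let $Q_1,\dots,Q_m$ be polynomials of degree at most $\Delta\ge1$ in $x_1,\dots,x_N$. Suppose $x_t$ occurs in at most $m_t$ of them. Then the set where no $Q_i$ vanishes has at most $(4\Delta)^N\prod_t(1+m_t)$ connected components.*

*Proof.* Choose a point in each of the finitely many components. Choose $\varepsilon_i>0$ smaller than the value of $Q_i^2$ at all these points. By Sard's theorem we may also require that $(\varepsilon_i)_{i\in S}$ is a regular value of $(Q_i^2)_{i\in S}$ for every $S\subseteq[m]$. Put
$$E=\{x:Q_i^2(x)\ge\varepsilon_i\text{ for all }i\},\qquad V_S=\{x:Q_i^2(x)=\varepsilon_i\text{ for all }i\in S\}.$$

For each component $O$, the set $O\cap E$ is nonempty and closed. Choose a point in it whose set $S$ of tight inequalities is inclusion-maximal. Then $V_S\cap O\cap E$ is closed in $V_S$. It is also open in $V_S$, because by maximality all other inequalities are strict on it. So $O$ contains a component of $V_S$. By (F4), each $V_S$ has at most $(4\Delta)^N$ components.

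It remains to count the sets $S$ with $V_S\ne\emptyset$. For such a set, the Jacobian of $(Q_i^2)_{i\in S}$ has a nonzero $|S|\times|S|$ minor. A nonzero term of this minor assigns to the $Q_i$, $i\in S$, distinct variables occurring in them. So $S$ can be specified by choosing, for each variable, either nothing or one polynomial containing it. This leaves at most $\prod_t(1+m_t)$ possibilities. ∎

### Adapted coordinates

Fix $J$ with $\alpha_j=0$ for all $j>J$, and write $w=w_J$. The *level* of $a\in U$ is the largest $\ell\le J$ with $a\in U_\ell$. It determines $w(a)$.

**Lemma 7.** *There are finitely many disjoint nonempty open semialgebraic sets $X\subseteq U$, called charts, whose union is dense in $U$. On each chart the level is constant, and so the weight is a constant $w(X)$. Each chart has a semialgebraic diffeomorphism $\psi_X=(\psi_{X,1},\dots,\psi_{X,d})$ onto an open subset of $\mathbb R^d$, and lexicographically nonnegative tags $\omega_{X,1},\dots,\omega_{X,d}\in\mathbb Z^{J+1}$, such that for all $a\in X$:*

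*(a) the normal of any contact $c$ at $a$ lies in the span of the $\nabla\psi_{X,t}(a)$ with $\omega_{X,t}\ge w(c)$;*

*(b) $\sum_t\omega_{X,t}\le\rho_J(a)$.*

*Proof.* Contacts have finitely many possible weights, all lexicographically positive. For such a weight $\omega$, let $L_a^\omega$ be the span of the normals of the contacts at $a$ of weight at least $\omega$. These spaces grow as $\omega$ decreases.

For fixed $s$ and $p\in I_s$, the set $\{z\in W_s:w(z,p)\ge\omega\}$ is semialgebraic. It is relatively open, because small perturbations do not decrease weights. Apply Lemma 4 to these sets. This gives a finite list $\mathcal G_\omega$ of semialgebraic functions whose gradients span $L_a^\omega$, for all $a$ in a dense open semialgebraic set on which they are smooth. Let $\mathcal G_0$ be the list of coordinate functions.

At a point $a$ where this holds for all $\omega$, go through the lists $\mathcal G_\omega$ in decreasing order of $\omega$, ending with $\mathcal G_0$. Keep a function, and tag it with $\omega$, if its gradient at $a$ is independent of the gradients already kept. This yields $d$ functions with independent gradients.

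The gradients with tags at least $\omega>0$ form a basis of $L_a^\omega$, which gives (a). We can also extend a basis step by step through the spaces $L_a^\omega$ using normals. This produces a frame whose contact weights are exactly the nonzero tags, which gives (b).

Partition the points $a$ by their level and by the outcome of this procedure, and replace the parts by their interiors. On each part the chosen functions define a semialgebraic local diffeomorphism. Its fibres have bounded finite size by (F1). Subdivide by the position of a point in the lexicographic order of its fibre, and pass to interiors again. The maps are now injective. By (F1), only a nowhere dense set has been discarded. ∎

We next describe the walls in these coordinates. Fix $s$ with $|I_s|\ge2$, and charts $\mathbf X=(X_p)_{p\in I_s}$. Put
$$\Gamma(s,\mathbf X)=\Big\{(p,t)\in I_s\times[d]:\ \omega_{X_p,t}\ge\sum_{q\in I_s\setminus\{p\}}w(X_q)\Big\}.$$
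Consider the map
$$\Psi(z)=\big(\psi_{X_p,t}(z_p)\big)_{(p,t)\in\Gamma(s,\mathbf X)}$$
on the manifold $W=\{z\in W_s:z_p\in X_p\text{ for all }p\in I_s\}$.

By (a), at each $z\in W$ the differential $dP_s$ is a nontrivial linear combination of the differentials of the components of $\Psi$. It vanishes on the tangent space of $W$. So every point of $W$ is a critical point of $\Psi|_W$. By Sard's theorem and (F1), there is a nonzero polynomial $Q_{s,\mathbf X}$, in the variables indexed by $\Gamma(s,\mathbf X)$ only, that vanishes on $\Psi(W)$. If $W$ is empty, take $Q_{s,\mathbf X}=1$.

For each chart $X$, also fix a nonzero polynomial $Q_X$ vanishing on the boundary of $\psi_X(X)$. All these polynomials are independent of $n$.

### Proof that $\log f(n)\le nH+O(n)$

By density, it suffices to count generic configurations whose points lie in charts. There are $e^{O(n)}$ ways to assign a chart $X(u)$ to each $u\in[n]$. Fix one, and use the $dn$ coordinates $y_{u,t}=\psi_{X(u),t}(a_u)$. Consider the following polynomials:

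- for each $u$, the polynomial $Q_{X(u)}$ in the variables $y_{u,t}$;
- for each $s$ with $|I_s|\ge2$ and each increasing tuple $(u_p)_{p\in I_s}$, the polynomial $Q_{s,\mathbf X}$ in the variables $y_{u_p,t}$, where $X_p=X(u_p)$.

By density again, we may ignore configurations at which one of them vanishes.

Let $O$ be a component of the set where none of them vanishes. If $O$ meets $\prod_u\psi_{X(u)}(X(u))$, then it lies inside this product. It then corresponds to a connected open set of configurations. The projection of that set to any increasing $r$-tuple of vertices is connected and open, and contains no wall point. By Lemma 1, all its generic configurations give the same labeling. It therefore suffices to count components, which we do with Lemma 6.

For $\omega\in\mathbb Z^{J+1}$ put
$$\langle\omega\rangle=\sum_{j=0}^J\omega_j\log_{j+1}n.$$
For large $n$, this linear map preserves the lexicographic order on any fixed finite set of vectors. Note that $\langle\max\rho_J\rangle=H$.

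Let $n_\ell$ be the number of vertices whose chart has level $\ell$, and put
$$\beta=1+\frac1n\sum_{\ell<J}n_\ell\log_{\ell+1}n.$$
For a chart $X$ of level $\ell<J$ we have $e^{\langle w(X)\rangle}=n/\log_{\ell+1}n$. For level $J$ we have $e^{\langle w(X)\rangle}=n$. In both cases at most $\beta e^{\langle w(X)\rangle}$ vertices are assigned to $X$.

The variable $y_{u,t}$ can occur in a polynomial of the second kind only if $u=u_p$ for some $p$ with $(p,t)\in\Gamma(s,\mathbf X)$. There are boundedly many choices of $s$, $\mathbf X$ and $p$. For each of them, the definition of $\Gamma$ shows that the other vertices can be chosen in at most
$$\prod_{q\in I_s\setminus\{p\}}\beta e^{\langle w(X_q)\rangle}\le\beta^{r-1}e^{\langle\omega_{X(u),t}\rangle}$$
ways. The right side is at least $1$. So, writing $\sigma_X=\sum_t\omega_{X,t}$, Lemma 6 bounds the logarithm of the number of components by
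$$O(n)+(r-1)dn\log\beta+\sum_u\langle\sigma_{X(u)}\rangle.\tag{4}$$

By (b), $\langle\sigma_X\rangle\le H$ for every chart. If $X$ has level $\ell<J$, its points lie outside $U_{\ell+1}$. Then $\sigma_X$ is smaller than $\max\rho_J$ already in the coordinates $0,\dots,\ell$. For large $n$ this gives
$$\langle\sigma_X\rangle\le H-\tfrac12\log_{\ell+1}n.$$
Hence (4) is at most
$$nH+O(n)+n\Big((r-1)d\log\beta-\tfrac12(\beta-1)\Big).$$
The expression in parentheses is bounded above for $\beta\ge1$. This completes the proof of Theorem B. ∎

## 6. Sharpness

### Link systems

Fix a finite set $\mathcal T$ of *types* and a symmetric relation $\sim$ on $\mathcal T\times[d]$, whose related pairs we call *links*. A point is a pair $(\tau,x)$, where $\tau\in\mathcal T$ and $x\in(-1,1)^d$ has distinct coordinates. Declare $(\tau,x)$ and $(\sigma,y)$ adjacent if
$$\prod_{(t,t'):\ (\tau,t)\sim(\sigma,t')}(x_t+y_{t'})<0,$$
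where an empty product equals $1$. This adjacency relation is symmetric.

To obtain a system with $r=2$, place $(\tau,x)$ at $x+c_\tau(1,\dots,1)\in\mathbb R^d$, where the $c_\tau\ge10$ are distinct powers of $10$. Types are recognized by linear polynomials that do not vanish on $U$. In the ambient coordinates $\tilde x,\tilde y$, use in addition all the polynomials $\tilde x_t+\tilde y_{t'}-c_\tau-c_\sigma$. Such a polynomial equals $x_t+y_{t'}$ on pairs of types $\{\tau,\sigma\}$, and has no zero on other pairs of types.

Given $x$, $t$ and $t'$, we can choose $y$ so that $x_t+y_{t'}$ is the only such sum that vanishes. Therefore:

> The normals of the contacts at $(\tau,x)$ with a partner of type $\sigma$ are exactly the vectors $\mathbf e_t$ for which $(\tau,t)$ is linked to some $(\sigma,t')$.

### Proof of Theorem C

Consider any system with $r=2$. Put $d_j=D-\alpha_1-\dots-\alpha_j$. Let $L_a(V)$ be the span of the normals of the contacts at $a$ whose partner lies in $V$.

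The partial sums of the coordinates of the $w_j$-weight of a frame are its numbers of partners in $U_0,\dots,U_j$. A frame obtained by extending a basis through $L_a(U_j)\subseteq\dots\subseteq L_a(U_0)$ maximizes all these numbers at once. So the partial sums of $\rho_j(a)$ are the numbers $\dim L_a(U_i)$. It follows that
$$d_j=\max_{a\in U_j}\dim L_a(U_j),\qquad U_{j+1}=\{a\in U_j:\dim L_a(U_j)=d_j\}.\tag{5}$$

The excluded sequences are those with $d_j=1$ and $d_{j+1}=0$ for some $j$. If $d_j=1$, there is a wall point with both entries in $U_j$. It gives a contact at each entry, so by (5) both entries lie in $U_{j+1}$. Hence $d_{j+1}\ge1$, and the excluded sequences do not occur.

Now take any other sequence. If $D=0$, use the edgeless graphs. Otherwise put $d=D$, and let $J$ be the last index with $\alpha_J\ne0$, or $J=0$ if there is none. By assumption $d_i\ge2$ for all $i<J$. Take the types $0,\dots,J$ and the links
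$$(j,t)\sim(i,1)\quad(i<j,\ t\le d_i),\qquad\qquad(J,t)\sim(J,t)\quad(t\le d_J).$$

Suppose that $i<J$ and that $U_i$ consists of the points of type at least $i$, as is true for $i=0$. For $a$ of type greater than $i$, the space $L_a(U_i)$ is spanned by $\mathbf e_1,\dots,\mathbf e_{d_i}$. For $a$ of type $i$, it is spanned by $\mathbf e_1$. So the maximum in (5) is the prescribed $d_i$, and $U_{i+1}$ consists of the points of type at least $i+1$.

Finally, every $a\in U_J$ has $\dim L_a(U_J)=d_J$, so the recursion is constant from then on. The system has the prescribed exponents. ∎

For $D=\alpha_1=2$ this construction gives the incidence graphs between points and intervals on a line. Their number is $(n/\log n)^{2n}e^{O(n)}$. Without (Sep), then, the logarithmic loss in the construction of [S] can be unavoidable.

### Proof of Theorem A(2)

Let $k=d-1$ be large. Take $\mathcal T=(\mathbb Z/3)^k$, with the links
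$$(\tau,1)\sim(\tau,1),\qquad(\tau,t+1)\sim(\tau+\mathbf e_t,1)\quad(t\in[k]).$$
Any two types, equal or not, are joined by at most one link.

**The hypothesis holds.** Two points of the same type $\tau$ that differ in coordinate $1$ are separated by a point of type $\tau$. If they differ in coordinate $t+1$, they are separated by a point of type $\tau+\mathbf e_t$.

For points of types $\tau\ne\tau'$, consider a point $(\tau-\mathbf e_1,y)$. Varying $y_2$ changes its adjacency to the first point but not to the second. In each case the witnesses contain an open set, so they can be chosen to avoid $Z$.

**Counting.** Put $N(\tau)=\{\tau+\mathbf e_t:t\in[k]\}$. For distinct types these sets share at most one element.

We may assume that the first coordinates of the $n$ points are nonzero and have distinct absolute values. Choose the types of the points in $3^{kn}$ ways, and let $n_\tau$ be the number of points of type $\tau$. Choose the signs of the first coordinates and the order of their absolute values in $2^nn!$ ways. The graph is then determined once we know, for each point $(\tau,x)$ and each $t$, the position of $-x_{t+1}$ among the first coordinates of the points of type $\tau+\mathbf e_t$. Thus
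$$f(n)\le3^{kn}\,2^n\,n!\ \max_{(n_\tau)}\prod_\tau\prod_{\sigma\in N(\tau)}(n_\sigma+1)^{n_\tau}.\tag{6}$$

**Claim.** *Let $\mu$ be a positive probability vector on $\mathcal T$, and let $\kappa_\tau=\frac1k\sum_{\sigma\in N(\tau)}\log(1/\mu_\sigma)$. Then $\sum_\tau\mu_\tau\kappa_\tau\ge\log k+\log\log k-O(1)$, with an absolute implied constant.*

*Proof.* By convexity, any $m$ types of total mass at most $\delta$ satisfy
$$\sum\log(1/\mu_\sigma)\ge m\log(m/\delta).\tag{7}$$

Let $B=\{\sigma:\mu_\sigma>k^{-3/2}\}$ and $A=\{\tau:|N(\tau)\cap B|>k/2\}$. If $A$ contains $m$ distinct types, then $k^{3/2}\ge|B|\ge mk/2-\binom m2$. This fails for $m=\lceil3\sqrt k\rceil$, so $|A|\le3\sqrt k$. Put $\delta=1-\mu(A)>0$.

If $\tau\notin A$, then $\lceil k/2\rceil$ elements of $N(\tau)$ contribute at least $\frac32\log k$ each. Applying (7) to the others gives
$$\kappa_\tau\ge\tfrac54\log k-O(1).$$
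For every $\tau$, applying (7) to $N(\tau)\setminus A$ gives
$$\kappa_\tau\ge\Big(1-\frac3{\sqrt k}\Big)\log\frac{k-3\sqrt k}{\delta}\ge\log k+\min\{\log(1/\delta),\log\log k\}-O(1).$$

If $\delta\le1/\log k$, the claim follows. Otherwise the two estimates give
$$\sum_\tau\mu_\tau\kappa_\tau\ge\log k+(1-\delta)\log(1/\delta)+\tfrac\delta4\log k-O(1).$$
The claim now follows from $\delta\log(1/\delta)\le1$ and $\frac\delta4\log k\ge\log\big(\frac\delta4\log k\big)$. ∎

Apply the claim with $\mu_\tau=(n_\tau+1)/(n+3^k)$. The logarithm of the double product in (6) is
$$kn\log(n+3^k)-k\sum_\tau n_\tau\kappa_\tau\le kn\big(\log n-\log(k\log k)+O(1)\big)+O_k(\log n).$$
Since $(k\log k)^{1/d}=O(1)$, inequality (6) gives $f(n)\le(Cn/(d\log d))^{dn}$ for all large $n$, with $C$ absolute. ∎

## 7. Concluding remarks

**Unlabelled graphs.** Suppose that $r=2$, that (Sep) holds, and that $\Phi$ is symmetric. Then the number of labelings up to isomorphism is $n^{(d-1)n}e^{O(n)}$.

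The lower bound is $f(n)/n!$. For the upper bound, suppose a configuration has $m$ distinct points. Apply (1) after adding the polynomials $x_t-y_t$. It shows that $m$ distinct points give at most $m^{dm}e^{O(m)}$ pairs consisting of a labeling and the lexicographic order of the points. The symmetric group acts freely on these pairs, so there are at most $m^{(d-1)m}e^{O(m)}$ orbits. Recording $m$, the multiplicities of the points, and the labels $\Phi(a,a)$ costs a further factor $e^{O(n)}$.

**Theorem B fails for $f^*$.** Let a point of $U=\mathbb R^3$ encode a *flag*, meaning a point of the plane with a nonvertical line through it. Label a pair of flags by whether they have the same point and whether they have the same line. A labeling is then a pair of partitions of $[n]$.

Suppose the partitions have $m_1$ and $m_2$ blocks, and put $m=m_1+m_2$. If the blocks are numbered, there are trivially at most $n^{2n}$ possibilities. There are also at most $n^{2m+4n/3}e^{O(n)}$ possibilities. Indeed, Warren's theorem allows at most $n^{2m}e^{O(n)}$ incidence graphs between the points and the lines, and each has $O(n^{4/3})$ edges by the Szemerédi–Trotter theorem [ST]. Dividing by $m_1!\,m_2!\ge n^me^{-2n}$ and taking the geometric mean of the two bounds gives
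$$f^*(n)\le n^{5n/3}e^{O(n)}.$$

In the other direction, take the standard grid example of $m=\lfloor n/\log n\rfloor$ points and $m$ lines with $\Omega(m^{4/3})$ incidences. Fix $2m$ flags that cover all the points and lines occurring in incidences, and choose the other flags freely among the incidences. This gives
$$f^*(n)\ge n^{(4/3-o(1))n}.$$
So no integer $D$ describes $f^*$.

**An open problem.** McDiarmid and Müller [MM] conjectured that the factor $e^{O(n)}$ has the form $(\gamma+o(1))^n$ for disk graphs and for unit disk graphs. We do not settle this. By Theorem A, the same question can now be asked for every graph class satisfying (Sep).
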